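\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\MF}{\mathsf{MF}}
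\newcommand{\Win}{\mathsf{Win}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\add}{add}

\title{Kaledin's Tilting Generator on $T^*\Gr(k,n)$ and Rigged Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kaledin's method of quantization in characteristic $p$ produces a tilting generator on every conical symplectic resolution, but it does not say what the summands are. Suter and Webster found them for $T^*\Gr(2,4)$.

We find them for the cotangent bundle of every Grassmannian $\Gr(k,n)$. They are indexed by the rigged partitions of $k$ known from the Bethe ansatz, and each is obtained by a uniform formula from a spinor bundle on a nilpotent orbit of $\mathfrak{sl}_k$. For the two smallest orbits we write the summands as iterated extensions of tautological bundles. This proves the conjecture of Suter and Webster that Kaledin's generator on $T^*\Gr(2,n)$ is the one constructed by Tseu. We also disprove their conjecture comparing it with the generator of Toda and Uehara.
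\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A tilting generator translates the geometry of a variety into the algebra of a single noncommutative ring. On cotangent bundles of flag varieties, this translation links coherent sheaves with modular representations of Lie algebras \cite{BMR,BM}. The indecomposable projective modules correspond to the indecomposable summands of the generator, so to use the translation one has to know these bundles.

\begin{definition}
Let $X$ be smooth and projective over an affine variety. A vector bundle $\cZ$ on $X$ is a {\bf tilting generator} if $\Ext^{>0}(\cZ,\cZ)=0$ and $R\Hom(\cZ,-)$ identifies $D^b(X)$ with the bounded derived category of finitely generated $\End(\cZ)^{\mathrm{op}}$-modules. Two bundles are {\bf equiconstituted}, written $\cZ\sim\cZ'$, if each is a summand of a finite sum of copies of the other.
\end{definition}

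Kaledin \cite{Kal}, extending joint work with Bezrukavnikov \cite{BK}, constructed tilting generators on conical symplectic resolutions by splitting Azumaya algebras in characteristic $p$. Webster \cite{Web} described them on Coulomb branches as modules over a projective coordinate ring. Using this description, Suter and Webster \cite[Th.~1.2]{SW} showed that on $T^*\Gr(2,4)$, up to equiconstitution and a line bundle, Kaledin's generator is
\begin{equation}\label{eq:SW}
\cO\oplus\cL^{-1}\oplus\cH\oplus(\cH\otimes\cL)\oplus\cT\oplus\cT^\perp .
\end{equation}
Here $\cT$ is the tautological subbundle, $\cT^\perp$ is the dual of the tautological quotient, $\cL=\det\cT^*$, and $\cH$ is a nonsplit extension of $\cO$ by $\cL^{-2}$. They asked what happens for larger Grassmannians.

We answer this question for all Grassmannians. Let $V=\C^k$ and $W=\C^n$; we may assume $1\le k\le n/2$. A point of $T^*\Gr(k,n)$ is a pair $y=(a,b)$, taken modulo $\GL(V)$, where $a\colon V\to W$ is injective, $b\colon W\to V$, and $ba=0$. We write $\bS^\lambda$ for the Schur functor of a dominant weight $\lambda$.

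\begin{definition}\label{def:rig}
For a partition $\nu$ of $k$, let $m_i$ be the number of parts equal to $i$, and let $q_i=\sum_j\min(i,\nu_j)$. A {\bf rigging} of $\nu$ is a collection $\lambda=(\lambda^{(i)})_i$ of dominant weights of the groups $\GL_{m_i}$ such that
\begin{equation}\label{eq:rig}
n-q_i\ \ge\ \lambda^{(i)}_1\ge\dots\ge\lambda^{(i)}_{m_i}\ \ge\ q_i-i .
\end{equation}
We call $(\nu,\lambda)$ a {\bf rigged partition}.
\end{definition}

The orbit $\bO_\nu$ of nilpotent endomorphisms $\phi$ of $V$ with Jordan type $\nu$ carries the vector bundle
\begin{equation}\label{eq:spin}
\cS_{\nu,\lambda}=\Lambda^\bullet(W^*\otimes\im\phi)\otimes\bigotimes_i\bS^{\lambda^{(i)}}\!\left(\frac{\ker\phi\cap\im\phi^{i-1}}{\ker\phi\cap\im\phi^{i}}\right).
\end{equation}
Any pair $y=(a,b)$ acts on the first factor, as contraction with $a$ plus multiplication by $\phi b$. The square of this operator is $\tr(\phi ba)$. Let $L_{\nu,\lambda}$ be the coherent intersection cohomology extension of $\cS_{\nu,\lambda}$ to $\overline{\bO}_\nu$, which is given by the formula \eqref{eq:Deligne} below. We regard it as a complex of $\C[\mathfrak{sl}(V)]$-modules, whose differential $\partial$ anticommutes with each $y$. When $ba=0$ we have $(\partial+y)^2=0$. Thus we can define a sheaf on $T^*\Gr(k,n)$ by
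\begin{equation}\label{eq:Z}
\cZ_{\nu,\lambda}=H^\bullet\big(L_{\nu,\lambda}\otimes\cO,\ \partial+y\big).
\end{equation}

\begin{theorem}\label{th:main}
For each rigged partition $(\nu,\lambda)$ of $k$, the cohomology \eqref{eq:Z} lies in a single degree and is an indecomposable vector bundle. These $\binom nk$ bundles are pairwise non-isomorphic. Each of Kaledin's tilting generators on $T^*\Gr(k,n)$, after tensoring with a line bundle, is equiconstituted with
\[\bigoplus_{(\nu,\lambda)}\cZ_{\nu,\lambda}.\]
\end{theorem}

The zero orbit contributes the bundles $\bS^\lambda\cT$ with $n-k\ge\lambda_1\ge\dots\ge\lambda_k\ge k-1$. The minimal orbit contributes iterated extensions of bundles $\bS^\gamma\cT\otimes\Lambda^i\cT^\perp$, whose factors we list in Proposition~\ref{prop:min}. For $k=2$ there are no other orbits. For $k=2$ and $n=4$ we recover \eqref{eq:SW}, tensored with $\cL^{-1}$.

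Besides \cite{SW}, the closest earlier work is that of Tseu \cite{Ts1}, who built a tilting bundle on $T^*\Gr(2,n)$ by iterated extensions. Suter and Webster conjectured that it agrees with Kaledin's for all $n$ \cite[Conj.~4.1]{SW}, and we prove this in Theorem~\ref{th:Tseu}. They also conjectured that \eqref{eq:SW} is equiconstituted with the generators of Toda and Uehara \cite[Conj.~1.3]{SW}. Proposition~\ref{prop:TU} shows that it is not. The related problem of decomposing the Frobenius pushforward of $\cO_{\Gr(2,n)}$ was solved in \cite{RSV}. For general $k$, Kaledin's generator is known to arise by restriction and pushforward from the Bezrukavnikov--Mirkovi\'c bundle for the full flag variety \cite{BM}, \cite[Ex.~2.7.5]{Los}, but this does not identify its summands.

Our proof does not use KLRW algebras. It shows that three properties (Definition~\ref{def:bal}) characterize Kaledin's generator. One of them is a positivity theorem of Bezrukavnikov and Mirkovi\'c. The windows of \v{S}penko--Van den Bergh and Halpern-Leistner--Sam \cite{SVdB,HLS}, together with Koszul duality, turn each summand into a complex of Clifford modules. The main step is to show that this complex is self-dual. Positivity then forces it to be a simple perverse coherent module, a weight estimate gives \eqref{eq:rig}, and a count finishes the proof. The operation in \eqref{eq:Z} is a version of the Duflo--Serganova functor \cite{DS}.

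We do not obtain closed formulas for the ranks of the summands attached to the larger orbits, nor do we match the summands with KLRW idempotents. The first problem is tied to a difficult one. The $\Lambda^0$-component of $L_{\nu,\lambda}$ is a simple perverse coherent sheaf on the nilpotent cone of $\GL_k$, and every such sheaf occurs, up to a power of $\det V$, once $n$ is large.

\section{Preliminaries}

\subsection{$T^*\Gr(k,n)$, its deformation and its flop}\label{sec:geom}

Put $\Gr=\Gr(k,W)$, $d=k(n-k)$, $G=\GL(V)$ and $\fg=\mathfrak{sl}(V)$. Duals of complexes are always derived. For $\gamma\in\Z^k$, let $\gamma^\sharp_i=\gamma_i+k-i$.

We use Bott's theorem in the following form \cite[\S4.1]{Wey}. On a variety of partial flags in $V$, take a tensor product of Schur functors of the successive subquotients, and let $\gamma$ be the concatenation of their weights, starting with the top quotient. If $\gamma^\sharp$ has a repeated entry, there is no cohomology. Otherwise the cohomology is $\bS^\mu V$, where $\mu^\sharp$ is the decreasing rearrangement of $\gamma^\sharp$, and it lies in degree $\#\{i<j:\gamma_i^\sharp<\gamma_j^\sharp\}$.

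Let
\[Y=\Hom(V,W)\oplus\Hom(W,V),\qquad S=\C[Y],\qquad P=\C[\fg],\]
and let $R$ be the quotient of $S$ by the entries of the traceless part of $ba$. On $\Spec R$ we have $ba=t\cdot 1_V$ for a function $t$. The locus where $ba=0$ and $\dim\ker a=s$ has codimension $k^2+s(n-2k+s)$ in $Y$. Hence $R$ is a complete intersection of $\dim\fg$ quadrics, and $a$ is injective outside codimension $2$ in $\Spec R$. By symmetry, $b$ is surjective outside codimension $2$. Taking quotients of these open subsets of $\Spec R$, we define
\[X_+=\{a\text{ injective}\}/G,\qquad X_-=\{b\text{ surjective}\}/G,\qquad U=X_+\cap X_-.\]
The varieties $X_\pm$ are smooth of dimension $2d+1$, with trivial canonical bundles, and $T^*\Gr$ is the divisor $t=0$ in $X_+$. Restriction to $U$ is fully faithful on vector bundles. On both varieties, $\cT$ denotes the bundle induced by $V$, and $\cL=\det\cT^*$.

The maps $\xi=ab\colon X_\pm\to\End(W)$ are projective. They are birational onto $X_0=\Spec R^G$, whose coordinate ring is generated by the entries of $\xi$. In particular $H^{>0}(X_\pm,\cO)=0$. They identify $U$ with the open set $\{\rk\xi=k\}$ of $X_0$, whose complement has codimension $2(n-2k)+3\geq 3$. The variety $X_+$ is the total space of a vector bundle on $\Gr$, and $\xi$ identifies the fiber over $x=[W_0]$ with the vector space
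\[F_x=\{\xi\in\End(W):\ \im\xi\subset W_0,\ \xi|_{W_0}\text{ is scalar}\}.\]

The involution $\sigma(a,b)=(b^T,a^T)$ intertwines the actions of $g$ and $(g^T)^{-1}$. It exchanges $X_+$ and $X_-$, preserves $U$ and $t$, and satisfies $\sigma^*\cT=\cT^*$.

A sheaf is {\bf graded} if it is equivariant for the scaling of $Y$, so that $\xi$ and $t$ have degree $2$. Graded bundles satisfy the Krull--Schmidt theorem. Given a graded tilting generator $\cZ$ on $X_+$, let $\cZ_1,\dots,\cZ_N$ be its indecomposable graded summands, up to isomorphism and grading shift. Their classes form a basis of $K_0^{\mathbb G_m}(X_+)=K_0(\Gr)[q^{\pm1}]$ over $\Z[q^{\pm1}]$. The fiber $X_1=\{t=1\}\subset U$ is an affine bundle over $\Gr$. Therefore
\begin{equation}\label{eq:K0}
N=\tbinom nk,\quad\text{and the classes $[\cZ_i]$ form a basis of }K_0(X_1)\cong K_0(\Gr)\cong K_0(T^*\Gr).
\end{equation}

\subsection{Kaledin's generators}

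We recall the construction of \cite{Kal,BK}; see also \cite[\S2.7]{Los}. For $T^*\Gr$ the relevant quantizations are sheaves of twisted differential operators \cite[\S2.3.1]{SW}. Work over $\Bbbk=\overline{\mathbb F}_p$ with $p\gg0$, so that the facts of \S\ref{sec:geom} still hold, and suppress Frobenius twists.

The sheaf $\cD_\ell$ of crystalline differential operators on $\cL^\ell$ depends only on $\ell$ modulo $p$. It is an Azumaya algebra on $T^*\Gr$ with no higher cohomology. After completion at $\xi=0$, it is the endomorphism sheaf of a bundle $\cM_\ell$, which is unique up to powers of $\cL$. Suppose that $\cM_\ell$ is a tilting generator. Since it has no higher self-extensions, it is the completion of a graded tilting generator on $T^*\Gr$. The latter extends uniquely to $X_+$ and lifts uniquely to the Witt vectors of $\Bbbk$. Extending scalars to $\C$ gives {\bf Kaledin's generators}, on $X_+$ and on $T^*\Gr$.

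\begin{definition}\label{def:bal}
A graded tilting generator $\cZ$ on $X_+$ is {\bf balanced} if:
\begin{enumerate}
\item[(B1)] $\cZ^*\otimes\cL^{-m}\sim\cZ$ for some $m\in\Z$;
\item[(B2)] $\sigma^*\cZ_i^*|_U\cong\cZ_i|_U$ up to grading shift, for each $i$;
\item[(B3)] the only elements of $\End(\cZ_i)$ of degree $\le0$ are the scalars, for each $i$.
\end{enumerate}
\end{definition}

Tensoring with $\cL$ preserves these conditions and changes $m$ by $2$.

\begin{proposition}\label{prop:bal}
Kaledin's generators exist and are balanced.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the full flag variety of $W$, with projection $\varpi\colon\mathcal B\to\Gr$. We use two results about $\mathcal B$, valid for $p\gg0$.
\begin{enumerate}
\item[(i)] For a regular weight, $R\Gamma$ is a derived equivalence from twisted $\cD$-modules on $\mathcal B$ to modules over the corresponding central reduction of $U(\mathfrak{sl}_n)$. For two weights in the same open alcove, it takes tensoring by the difference line bundle to the translation functor, which is an exact equivalence \cite[Th.~3.2, \S6.1]{BMR}.
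\item[(ii)] The splitting bundle $\cM_{\mathcal B}$ of $\cD_{\mathcal B}$ is the completion of a graded bundle on $T^*\mathcal B$ whose indecomposable summands satisfy (B3). This follows from the positivity property $(\star)$ of \cite[\S\S5.3, 6.3]{BM} for the zero nilpotent.
\end{enumerate}

\emph{The parameter.} If $-n<\ell<0$, then $R\Gamma(\Gr,\cL^\ell)=0$, so $\cM_\ell$ is not a generator. We may therefore take $0\le\ell\le p-n$. The corresponding weights all lie in the open fundamental alcove. Normalize $\cM_\ell$ to be the $\cD_\ell$-module $\cL^\ell\otimes_{\cO_\Gr}\cM_0$. Pullback of $\cD$-modules along $\varpi$ commutes with $R\Gamma$. By (i), the functors $R\Hom(\cM_\ell^*,-)=R\Gamma(\cM_\ell\otimes-)$ are therefore conservative, and they all induce the same $t$-structure on complexes supported on the zero section. So the $\cM_\ell^*$ are tilting generators. Each has no higher $\Ext$ to the simple objects of the common heart, so they are equiconstituted. Thus we may take $\ell=0$.

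\emph{Property} (B1). There is an isomorphism $\cD_0^{\mathrm{op}}\cong\cD_{-n}=\cD_{p-n}$, which covers multiplication by $-1$ on $T^*\Gr$. Pullback by $-1$ does not change the isomorphism class of a graded bundle. Hence $\cM_0^*$ is a twist of $\cM_{p-n}\sim\cM_0$ by a line bundle. This passes to $X_+$ and to characteristic $0$ by uniqueness of lifts.

\emph{Property} (B3). Consider the maps $T^*\Gr\xleftarrow{\varpi}\mathcal B\times_\Gr T^*\Gr\xrightarrow{\iota}T^*\mathcal B$. The $\cD$-module pullback of $\cM_0$ is a vector bundle of rank $p^{\dim\mathcal B}$ on the completion of the middle space, so it splits $\cD_{\mathcal B}$ there. After twisting $\cM_{\mathcal B}$ by a line bundle, pullback of $\cD$-modules thus corresponds to $\iota_*\varpi^*$. The left adjoint of $\iota_*\varpi^*$ respects gradings and sends $\cM_{\mathcal B}^*$ to $\cM_0^*$. On endomorphisms, it induces the completion of the map $\Gamma(\cD_{\mathcal B})\to\Gamma(\cD_0)$. This map is surjective, because both algebras are quotients of $U(\mathfrak{gl}_n)$. So (B3) holds on $T^*\Gr$ over $\Bbbk$ by (ii); compare \cite[Prop.~3.1.4]{Pro}. It passes to $X_+$ and to characteristic $0$ by Nakayama's lemma.

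\emph{Property} (B2). Let $\widetilde\cD$ be the sheaf of $\mathbb G_m$-invariant differential operators on the $\mathbb G_m$-torsor of $\cL$ over $\Gr$, and let $h$ be the Euler operator. We have $\operatorname{gr}\Gamma(\widetilde\cD)=R^G$, so $\Gamma(\widetilde\cD)=U(\mathfrak{gl}_n)/I$ for an ideal $I$. In characteristic $0$, the ideal $I$ is the intersection of the annihilators of the irreducible modules $\Gamma(\Gr,\cL^\ell)$ for $\ell\ge0$. These modules have nondegenerate contravariant forms, so $I$ is stable under the anti-automorphism given by transposition. The same then holds for $p\gg0$. This anti-automorphism fixes $h$ and acts on the $p$-center by $\xi\mapsto\xi^T$, which is the map induced by $\sigma$.

The sheaf $\widetilde\cD$ is Azumaya on the \'etale cover $h^p-h=\pm t$ of $X_+$ \cite[\S2.3]{BMR}. Completing at $\xi=h=0$ gives an Azumaya algebra on the completion of $X_+$. Since $H^2(T^*\Gr,\cO)=0$, it is split by the extension of $\cM_0$. Over $U$ this algebra is the localization of its global sections, so $\sigma$ pulls it back to its opposite. Two splitting bundles differ by a line bundle, and graded modules with isomorphic completions have the same indecomposable summands up to shift. After regrading summands, we thus obtain over $\Bbbk$ a graded isomorphism
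\begin{equation}\label{eq:B2}
\sigma^*\cZ^*|_U\cong(\cZ\otimes\cL^{m'})|_U\qquad\text{for some }m'\in\Z.
\end{equation}

We lift \eqref{eq:B2} to the Witt vectors. By Grothendieck duality, $\End(\cZ)$ is a maximal Cohen--Macaulay module on $X_0$. Since $X_0\setminus U$ has codimension at least $3$, we get $H^1(U,\mathcal{E}nd\,\cZ)=0$ over $\Bbbk$. Let $\cF$ be the $\mathcal{H}om$ bundle between the lifts of the two sides of \eqref{eq:B2}. Then $p$ acts surjectively on $H^1(U,\cF)$. By the codimension bound and \cite[VIII.2.3]{SGA2}, the graded pieces of this group are finitely generated over the Witt vectors. So it vanishes, and the map \eqref{eq:B2} lifts. Its inverse lifts in the same way, and the two composites are invertible by Nakayama's lemma.

Over $\C$ we now have a permutation $\pi$ with $\sigma^*\cZ_i^*\cong\cZ_{\pi(i)}\otimes\cL^{m'}$ on $U$. The operation $\sigma^*(-)^*$ fixes each $\bS^\gamma\cT$, and these bundles span $K_0(X_1)$. Hence $[\cZ_i]=[\cZ_{\pi(i)}\otimes\cL^{m'}]$ in $K_0(X_1)$. Summing over $i$ and taking determinants gives $m'=0$. Then $\pi$ is the identity by \eqref{eq:K0}.
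\end{proof}

From now on we work over $\C$.

\subsection{Windows}

Let $w=\tr(\phi ba)\in S\otimes P$. Give $Y^*$ bidegree $(1,-1)$ and $\fg^*$ bidegree $(0,2)$. A {\bf factorization} is a module $\cE=E\otimes S\otimes P$, where $E$ is a finite-dimensional bigraded $G$-module, together with an equivariant endomorphism $D$ of bidegree $(1,0)$ such that $D^2=w$. Let $\MF$ be the homotopy category of factorizations. Let $\Win\subset\MF$ consist of the objects isomorphic to one for which all weights of $E$ lie in $[0,n-1]^k$.

Restrict a factorization to $\Spec R\times\fg$, where $w=0$, and forget the action of $P$. This gives complexes
\[\Phi_\pm(\cE)=(E\otimes P\otimes\cO_{X_\pm},D)\]
of graded vector bundles on $X_\pm$. Here bidegree $(r,s)$ becomes cohomological degree $r+s$ and scaling degree $-s$.

\begin{theorem}[\cite{HLS}, \cite{Hir}]\label{th:win}
The functors $\Phi_\pm$ are equivalences from $\Win$ to the bounded derived categories of graded coherent sheaves on $X_\pm$.
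\end{theorem}

This is usually stated with $\mathfrak{gl}(V)$ in place of $\fg$ and without the scaling grading, as in \cite[\S2]{Ts2}. We recall the argument, which is the same in our setting. By \cite[Th.~3.2]{HLS}, the bundles $\bS^\gamma V\otimes\cO$ with $\gamma\in[0,n-1]^k$ form a tilting generator on both GIT quotients of the quasi-symmetric representation $Y\oplus\fg$, with the same morphisms as on $[(Y\oplus\fg)/G]$. As in \cite[\S5]{HLS}, this identifies $\Win$ with the category of factorizations on either quotient. At a critical point of $w$ we have $a\phi=0$ and $\phi b=0$, so a semistable critical point has $\phi=0$ and $y\in X_\pm$. We may therefore restrict to the open set where $y$ is semistable. There, derived Kn\"orrer periodicity \cite{Hir} says that pullback to $X_\pm\times\fg$, followed by pushforward along the embedding of this subvariety, is an equivalence. Up to shifts, $\Phi_\pm$ is its adjoint.

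Write $\cE^*$ for the dual of $\cE$, pulled back along $\phi\mapsto-\phi$ so that it is again a factorization of $w$. The embedding just mentioned has normal bundle $\fg^*$, whose determinant is trivial as a $G$-module. Grothendieck duality therefore gives
\begin{equation}\label{eq:dual}
\Phi_\pm(\cE^*)\cong\Phi_\pm(\cE)^*,
\end{equation}
up to shifts which depend neither on $\cE$ nor on the sign. Extend $\sigma$ to $Y\oplus\fg$ by $\phi\mapsto\phi^T$. It preserves $w$, and $\Phi_+\sigma^*=\sigma^*\Phi_-$. The category $\Win$ is preserved by both dualities
\[\cE\mapsto\cE^*\otimes(\det V)^{n-1}\qquad\text{and}\qquad\bD\colon\cE\mapsto\sigma^*\cE^*.\]

Let $\bF=\Phi_-\Phi_+^{-1}$. This equivalence is linear over $\C[\End W]$ and commutes with restriction to $U$. By \eqref{eq:dual}, it also commutes with $(-)^*\otimes\cL^{1-n}$.

\begin{lemma}\label{lem:module}
Let $M$ be a finitely generated graded $G$-equivariant $R$-module such that all weights of $\Tor^S_\bullet(M,\C)$ lie in $[0,n-1]^k$. Then $\bF(M|_{X_+})\cong M|_{X_-}$.
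\end{lemma}

\begin{proof}
Let $E\otimes S$ be the minimal free resolution of $M$ over $S$. By \cite[Th.~7.1, 7.2]{Eis}, a system of higher homotopies makes $\cE=E\otimes S\otimes P$ a factorization, and makes $E\otimes R\otimes P^\vee$ a free resolution of $M$ over $R$, where $P^\vee$ is the graded dual of $P$. The homotopies can be chosen homogeneous and equivariant because $G$ is reductive. Dualizing the resolution gives $\Phi_\pm(\cE^*)\cong(M|_{X_\pm})^*$. Since $\cE\in\Win$, the claim follows from \eqref{eq:dual}.
\end{proof}

\subsection{Clifford modules}

Let $C$ be the Clifford algebra over $P$ generated by $Y$, with relations $y^2=\tr(\phi ba)$. Grade it by $\deg Y=1$ and $\deg\fg^*=2$. Let $D^b(C)$ be the bounded derived category of finitely generated graded $G$-equivariant $C$-modules, with the sign rule that $Y$ anticommutes with differentials. The algebra $C$ is free of finite rank over the regular ring $P$. So every object is represented by a bounded complex $(L,\partial)$ of $C$-modules which are free over $P$. For such a complex, put
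\[\kappa(L)=\Big(L\otimes S,\ \partial+\sum y_i\otimes y_i^*\Big),\]
where $y_i$ and $y_i^*$ are dual bases of $Y$ and $Y^*$. This is a factorization, bigraded by the cohomological and internal degrees of $L$.

The next lemma is a form of the Koszul duality between intersections of quadrics and Clifford algebras \cite{Kap}.

\begin{lemma}\label{lem:koszul}
The functor $\kappa\colon D^b(C)\to\MF$ is an equivalence. The complex of $P$-modules underlying $\kappa^{-1}(\cE)$ is quasi-isomorphic to $\cE|_{y=0}$.
\end{lemma}

\begin{proof}
Let $\kappa'(\cE)=\Hom_{S\otimes P}(\kappa(C),\cE)=\Hom_P(C,\cE)$. This is a complex of $C$-modules through right multiplication on $C$. Identify it with $\Lambda^\bullet Y^*\otimes S\otimes E\otimes P$, and filter it by the total degree in $\Lambda^\bullet Y^*\otimes S$. The filtration is finite in each cohomological degree. Its associated graded complex is the Koszul resolution of $\C$ over $S$, tensored with $\cE|_{y=0}$. So evaluation at $1\in C$ is a quasi-isomorphism $\kappa'(\cE)\to\cE|_{y=0}$. In particular $\kappa'(\cE)\in D^b(C)$.

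We have an equality of complexes $\Hom_{S\otimes P}(\kappa L,\cE)=\Hom_C(L,\kappa'\cE)$. The right side computes $R\Hom_C$, because $L$ is bounded and $P$-free, while $\kappa'\cE$ is bounded below with terms coinduced from $P$. Hence $\kappa$ is well defined and left adjoint to $\kappa'$. The unit is an isomorphism by the previous paragraph.

Finally, every factorization is homotopy equivalent to one for which $D$ vanishes at the origin. For such a factorization, $\cE|_{y=0}$ is acyclic only if $E=0$. So $\kappa'$ is conservative, and $\kappa$ is an equivalence.
\end{proof}

We use $\kappa$ to transport $\bD$ to $D^b(C)$. On underlying complexes of $P$-modules, it is $R\Hom_P(-,P)$ followed by pullback along $\phi\mapsto-\phi^T$.

Note that $\Phi_+\kappa(L)=(L\otimes\cO_{X_+},\partial+y)$. Filtering by the internal degree of $L$ shows that any bounded representative of $L$ may be used in this formula, whether or not it is $P$-free.

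\section{Vector bundles on $T^*\Gr(k,n)$}

\subsection{General procedure}

Consider the objects of $D^b(C)$ whose cohomology is set-theoretically supported on the nilpotent cone. They carry the middle perverse coherent $t$-structure of \cite{AB}, which is defined by conditions on the underlying complexes of $P$-modules. We use the following facts.
\begin{enumerate}
\item The $t$-structure is bounded, and its heart has finite length.
\item The heart is preserved by a fixed shift of Grothendieck duality, and hence by a fixed shift of $\bD$.
\item Up to shift, the simple objects are the intersection cohomology extensions of the simple graded equivariant $C|_\bO$-modules $\cS$, where $\bO$ runs over the nilpotent orbits.
\end{enumerate}
The extension in (3) is given by Deligne's formula
\begin{equation}\label{eq:Deligne}
\tau_{<c}\,Rj_{c*}\cdots\tau_{<2}\,Rj_{2*}\,\tau_{<1}\,Rj_{1*}\,\cS,\qquad c=\tfrac12\dim\bO .
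\end{equation}
Here $j_r\colon O_{r-1}\to O_r$ is the inclusion, and $O_r$ is the complement in $\fg$ of the orbits of codimension greater than $2r$ in $\overline\bO$. These facts are proved for coherent sheaves in \cite[\S\S3--4]{AB}. They hold equally for modules over a coherent algebra, since the truncation and extension functors commute with forgetting its action; see \cite[\S6.2]{BM} and \cite[\S2.1]{DK}.

In this subsection we allow arbitrary dominant weights $\lambda^{(i)}$ in \eqref{eq:spin}. The bundle $\cS_{\nu,\lambda}$ is a $C$-module on $\bO_\nu$. Contraction with $a$ has degree $0$ and multiplication by $\phi b$ has degree $2$, so it becomes a graded module once we lower the degree of $\Lambda^i$ by $i$. We define $L_{\nu,\lambda}$ by applying \eqref{eq:Deligne} to $\cS_{\nu,\lambda}$.

\begin{lemma}\label{lem:simple}\hfill
\begin{enumerate}
\item Up to shifts, the simple perverse objects are exactly the $L_{\nu,\lambda}$.
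\item Up to shifts, $\bD L_{\nu,\lambda}\cong L_{\nu,\lambda}$.
\item If $\kappa(L_{\nu,\lambda})\in\Win$, then $\lambda$ satisfies \eqref{eq:rig}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e\in\bO_\nu$ be in Jordan form, and put $I=\im e$. The map $(a,b)\mapsto(a|_I,eb)$ identifies the quotient of $Y$ by the radical of the form $\tr(eba)$ with the hyperbolic space $\Hom(I,W)\oplus\Hom(W,I)$. The radical generates a nilpotent ideal in the fiber of $C$ at $e$. The quotient by this ideal is the endomorphism algebra of $\Lambda^\bullet(W^*\otimes I)$, a space on which the stabilizer of $e$ in $G\times\mathbb G_m$ acts. So the simple equivariant modules are the tensor products of this space with the irreducible representations of the stabilizer. The reductive quotient of the stabilizer is $\prod_i\GL_{m_i}\times\mathbb G_m$, and the subquotients of $\ker e$ in \eqref{eq:spin} are the standard representations of the factors $\GL_{m_i}$. This proves (1).

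Near $e$, the complex $L_{\nu,\lambda}$ is a vector bundle on $\bO_\nu$, and the conormal space of $\bO_\nu$ at $e$ is the centralizer $\fg^e$. Hence
\begin{equation}\label{eq:fiber}
H^\bullet(L_{\nu,\lambda}\otimes^L_P\C_e)\cong\bigotimes_i\bS^{\lambda^{(i)}}\C^{m_i}\otimes\Lambda^\bullet(W^*\otimes I)\otimes\Lambda^\bullet\fg^e .
\end{equation}
We view this as a representation of the torus $T_e\subset G$ which acts by a scalar on each Jordan block.

(2) The object $\bD L_{\nu,\lambda}$ is a shift of a simple object with the same support, so it is a shift of some $L_{\nu,\lambda'}$. Its derived fiber at $e$ is dual to that of $L_{\nu,\lambda}$ at $-e^T$, with $T_e$ acting through inversion. Now $-e^T$ is conjugate to $e$ by a block diagonal matrix, which commutes with $T_e$. So the representations \eqref{eq:fiber} for $\lambda$ and $\lambda'$ have the same $T_e$-character. Cancelling the last two factors gives $\lambda=\lambda'$.

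(3) Let $\theta$ be the cocharacter which scales one Jordan block of size $i$ and fixes the others. By Lemma~\ref{lem:koszul}, the space \eqref{eq:fiber} is a subquotient of a $G$-module with weights in $[0,n-1]^k$. Its $\theta$-weights therefore lie in $[0,i(n-1)]$.

The nonzero $\theta$-weights on $W^*\otimes I$ equal $1$, and there are $n(i-1)$ of them. The nonzero $\theta$-weights on $\fg^e$ are $1$ and $-1$. Each has multiplicity $q_i-i$, because the intertwiners between Jordan blocks of sizes $i$ and $j$ form a space of dimension $\min(i,j)$. Comparing the extreme weights of \eqref{eq:fiber} with the interval above, we find
\[\lambda^{(i)}_{m_i}-(q_i-i)\ge0,\qquad\lambda^{(i)}_1+n(i-1)+(q_i-i)\le i(n-1).\]
These are the inequalities \eqref{eq:rig}.
\end{proof}

\begin{lemma}\label{lem:count}
There are exactly $\binom nk$ rigged partitions of $k$.
\end{lemma}

\begin{proof}
Let $V_j$ be the irreducible $\mathfrak{sl}_2$-module of highest weight $j$. By the formula of Kirillov and Reshetikhin \cite{KR}, the multiplicity of $V_{|\mu|-2k}$ in $\bigotimes_jV_{\mu_j}$ is
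\[\sum_{\nu}\prod_i\binom{p_i+m_i}{m_i},\qquad p_i=\sum_j\min(i,\mu_j)-2q_i,\]
where $\nu$ runs over the partitions of $k$ with all $p_i\ge0$. Take $\mu=(k,1^n)$. Then all $p_i\ge0$, since $q_i\le k\le n/2$. For $i\le k$ we have $p_i=(n-q_i)-(q_i-i)$, so the sum counts rigged partitions. By the Clebsch--Gordan rule, the multiplicity counts the walks which start at $k$, take $n-k$ steps $+1$ and $k$ steps $-1$, and stay nonnegative. The last condition is automatic, so there are $\binom nk$ such walks.
\end{proof}

\subsection{Calculations}

Our next goal is to show that $\bF$ sends a balanced generator to a vector bundle. We test this against the structure sheaves of the fibers $F_x\subset X_+$. Fix $x=[W_0]\in\Gr$ and a complement $W_1$ of $W_0$ in $W$. Write $a=(c,a_1)$ and $b=(c',b_1)$, where $c\colon V\to W_0$ and $c'\colon W_0\to V$.

The two lemmas below are related to two known results. Cautis \cite{Cau} described the kernel of the equivalence of \cite{CKL} as the pushforward of a line bundle from an open subset of a fiber product. Tseu \cite{Ts2} identified that equivalence with a window equivalence. We give direct proofs of what we need.

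\begin{lemma}\label{lem:sheaf}
The object $\bF(\cO_{F_x})$ is a sheaf.
\end{lemma}

\begin{proof}
We construct a module to which Lemma~\ref{lem:module} applies. Let $\Omega$ be the variety of isomorphisms $c\colon V\to W_0$. Then $\C[\Omega]=\bigoplus_\gamma H_\gamma$, where $H_\gamma=\bS^\gamma V\otimes\bS^\gamma W_0^*$ and $\gamma$ runs over all dominant weights. Put
\[f(\gamma)=\sum_i\max(0,-\gamma_i^\sharp),\qquad M_0=\bigoplus_\gamma t^{f(\gamma)}\C[t]\,H_\gamma\subset\C[\Omega][t].\]
Multiplication by an entry of $c$ raises one coordinate of $\gamma$ by $1$, and multiplication by an entry of $c^{-1}$ lowers one by $1$. So $M_0$ is a module over $\C[c,c']$, with $c'$ acting as $tc^{-1}$. We claim that
\begin{equation}\label{eq:claim}
\text{all $G$-weights of }\Tor^{\C[c,c']}_\bullet(M_0,\C)\text{ lie in }[1-k,0]^k.
\end{equation}

\emph{The upper bound.} The Koszul complex in the variables $c'$ can only lower weights. So it suffices to show that all weights of $\Tor_\bullet^{\C[c]}(M_0,\C)$ have nonpositive entries.

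Over $\C[c]$, the module $M_0$ is the direct sum of the modules $\bigoplus_{f(\gamma)\le j}H_\gamma$ for $j\ge0$. Filter each of these by the value of $f$. The associated graded module is a direct sum of modules in which the negative entries of $\gamma^\sharp$ are fixed. These have the form
\[J=\bigoplus_\alpha H_{\delta+\alpha},\qquad\delta=(\underbrace{-s,\dots,-s}_{k-s},\beta_1,\dots,\beta_s),\qquad -s\ge\beta_1\ge\dots\ge\beta_s,\]
where $\alpha$ runs over the partitions with at most $k-s$ parts.

We realize $J$ geometrically, following Raicu and Weyman \cite{RW}. Let $B$ be the variety of pairs of subspaces $K\subset V$ and $I\subset W_0$ of dimensions $s$ and $k-s$. On the total space of $\Hom(V/K,I)$ over $B$, consider the pullback of
\[\mathcal A=\det(V/K)^{-s}\otimes\bS^\beta K\otimes\det(I^*)^{-s}\otimes\bS^\beta(W_0/I)^*.\]
By the Cauchy formula and Bott's theorem, it has no higher cohomology, and its module of sections $J'$ is isomorphic to $J$ as a representation of $G\times\GL(W_0)$.

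In both $J$ and $J'$, the product of highest weight vectors of $H_\alpha\subset\C[c]$ and of $H_\delta$ is nonzero. So both are quotients of $\C[c]\otimes H_\delta$. The skew shape $(\delta+\alpha)/\delta$ is a translate of $\alpha$, so $H_{\delta+\alpha}$ has multiplicity one in $\C[c]\otimes H_\delta$ by the Littlewood--Richardson rule. The two quotient maps therefore have the same kernel, and $J\cong J'$ as modules.

It follows that $\Tor^{\C[c]}_\bullet(J,\C)$ is computed by $H^\bullet(B,\Lambda^\bullet\eta\otimes\mathcal A)$, where $\eta$ is the kernel of $V\otimes W_0^*\to(V/K)\otimes I^*$ \cite[Th.~5.1.2]{Wey}. The bundle $\eta$ is an extension of $(V/K)\otimes(W_0/I)^*$ by $K\otimes W_0^*$. Consider a factor $\bS^\mu(V/K)\otimes\bS^{\mu'}K$ occurring in $\Lambda^\bullet\eta\otimes\mathcal A$. Since $\dim W_0/I=s$ and $\dim W_0=k$, we have $\mu_1\le0$ and $\mu'_1\le k-s$. So all entries of $(\mu,\mu')^\sharp$ are at most $k-1$. By Bott's theorem, all weights of the cohomology have nonpositive entries.

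\emph{The lower bound.} Choose a basis of $W_0$. On $\C[\Omega][t^{\pm1}]$, substitute $t(c^T)^{-1}$ for $c$, and then multiply by $t^{\binom k2}(\det c)^{1-k}$. This sends $t^jH_\gamma$ to $t^{j+\sum_i\gamma_i^\sharp}H_{\gamma'}$, where the entries of $\gamma'^\sharp$ are the negatives of those of $\gamma^\sharp$. Since $f(\gamma')=f(\gamma)+\sum_i\gamma_i^\sharp$, this bijection preserves $M_0$. It exchanges the actions of $c$ and $c'^T$, and it replaces each entry $r$ of a $G$-weight by $1-k-r$. So the upper bound implies the lower one, and \eqref{eq:claim} is proved.

Grade $M_0$ by $\deg c=1$ and $\deg t=2$. This grading is bounded below, since $2f(\gamma)+\sum_i\gamma_i=\sum_i|\gamma_i^\sharp|-\binom k2$. The space $\Tor_0(M_0,\C)$ is a quotient of $M_0/tM_0\cong\bigoplus_\gamma H_\gamma$, so it is finite-dimensional by \eqref{eq:claim}. Hence $M_0$ is finitely generated.

Now let $M=M_0\otimes\C[b_1]\otimes(\det V)^{k-1}$, with $a_1$ acting by zero. It is an $R$-module, because $ba=c'c=t$ on it. We have
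\[\Tor^S_\bullet(M,\C)=\Tor^{\C[c,c']}_\bullet(M_0,\C)\otimes\Lambda^\bullet(V\otimes W_1^*)\otimes(\det V)^{k-1},\]
and the weights of this space lie in $[0,n-1]^k$. Inverting $\det c$ turns $M_0$ into $\C[\Omega][t]$, so $M|_{X_+}\cong\cO_{F_x}$ up to grading shift. By Lemma~\ref{lem:module}, $\bF(\cO_{F_x})$ is the sheaf $M|_{X_-}$.
\end{proof}

Let $\Gamma=\xi^{-1}(F_x)\subset X_-$, with its reduced structure. It consists of the points where $a_1=0$, $cc'=t$ and $c'c=t$. Over $t\ne0$ it coincides with $F_x$. In the next lemma we ignore gradings.

\begin{lemma}\label{lem:unique}
Say that $\mathcal N\in D^b(X_-)$ has {\bf type $m$} if
\begin{enumerate}
\item its cohomology lies in degrees $\le0$ and is supported on $\Gamma$;
\item it is isomorphic to $\cO_\Gamma$ over $t\ne0$;
\item $\mathcal N^*[d]\otimes\cL^{-m}\cong\mathcal N$.
\end{enumerate}
Suppose that $\mathcal N$ and $\mathcal N'$ have types $m$ and $m'$. Then $m\equiv m'\pmod2$, and if $m=m'$ then $\mathcal N\cong\mathcal N'$.
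\end{lemma}

\begin{proof}
We first describe $\Gamma$. Its part over $t\ne0$ is $\mathbb G_m\times\mathbb A^d$. Where $t=0$ and $\rk c=k-s$, the map $c'$ is an arbitrary element of $\Hom(\operatorname{coker}c,\ker c)$, subject to the open condition that $b$ be surjective. This locus is irreducible of dimension $d$ for each $s=0,\dots,k$. Let $Z_s$ be its open subset where $\rk c'=s$. Then
\[\Gamma^\circ=\{\rk c+\rk c'\ge k\}=\{t\ne0\}\cup Z_0\cup\dots\cup Z_k\]
is open in $\Gamma$, and its complement has dimension at most $d-1$.

Near a point of $Z_s$, we can use $G\times\GL(W_0)$ to put $c$ in the form $\operatorname{diag}(1_{k-s},c_2)$. The equations then say that $c'=\operatorname{diag}(t\cdot1_{k-s},c_2')$, with $c_2'$ invertible and $c_2=t(c_2')^{-1}$. So $\Gamma^\circ$ is smooth and irreducible. Along $Z_s$, the function $t$ vanishes to order $1$ and the section $\det c$ of $\cL$ vanishes to order $s$. Consequently
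\[\Pic\Gamma^\circ=\Big(\bigoplus_s\Z\,Z_s\Big)\Big/\Z\sum_sZ_s\]
is torsion-free, and $[\cL]=\sum_ssZ_s$ is not divisible by $2$.

Since $\Gamma$ has codimension $d$, condition (1) implies that $\mathcal N^*[d]$ lies in degrees $\ge0$. By (3), both $\mathcal N$ and $\mathcal N^*[d]$ are sheaves. So $\mathcal N$ is Cohen--Macaulay of dimension $d+1$. In particular it has no $t$-torsion, and by (2) it is an $\cO_\Gamma$-module of rank one. Its restriction to the smooth variety $\Gamma^\circ$ is a line bundle. This line bundle determines $\mathcal N$, because $\mathcal N$ has depth at least $2$ along $\Gamma\setminus\Gamma^\circ$.

Finally, (3) says that $2[\mathcal N]+m[\cL]$ is the class of the determinant of the normal bundle of $\Gamma^\circ$. The same holds for $2[\mathcal N']+m'[\cL]$, and both claims follow.
\end{proof}

\begin{proposition}\label{prop:flop}
Let $\cZ$ be balanced. After tensoring $\cZ$ with a power of $\cL$, we have $\bF(\cZ_i)\cong\sigma^*\cZ_i^*$ for all $i$, up to grading shift.
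\end{proposition}

\begin{proof}
The bundle $\cZ_-=\sigma^*\cZ^*$ is a tilting generator on $X_-$, and it agrees with $\cZ$ on $U$ by (B2). Write $\add\cZ$ for the category of summands of finite sums of copies of $\cZ$. Restricting bundles to $U$ and extending them to $X_-$ gives an equivalence
\[\bF_\cZ\colon D^b(X_+)=K^b(\add\cZ)\longrightarrow K^b(\add\cZ_-)=D^b(X_-).\]
It is linear over $\C[\End W]$ and commutes with restriction to $U$. By (B1), it also commutes with $(-)^*\otimes\cL^{-m}$.

Since $F_x$ is affine, $R\Hom(\cZ,\cO_{F_x})$ lies in degree $0$. So $\cO_{F_x}$ has a left resolution by objects of $\add\cZ$, and $\bF_\cZ(\cO_{F_x})$ lies in degrees $\le0$. By linearity it is supported on $\Gamma$. We also have $\cO_{F_x}^*[d]\otimes\cL^j\cong\cO_{F_x}$ for all $j$. Thus $\bF_\cZ(\cO_{F_x})$ has type $m$. In the same way, using Lemma~\ref{lem:sheaf}, the object $\bF(\cO_{F_x})$ has type $n-1$.

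By Lemma~\ref{lem:unique} we have $m\equiv n-1\pmod 2$, so we can twist $\cZ$ to arrange that $m=n-1$. The same lemma then gives $\bF(\cO_{F_x})\cong\bF_\cZ(\cO_{F_x})$ for all $x$. Put $\cZ'=\bF^{-1}(\cZ_-)$. We obtain isomorphisms of $\C[\End W]$-modules
\[\Ext^\bullet(\cZ',\cO_{F_x})\cong\Ext^\bullet(\cZ_-,\bF_\cZ\cO_{F_x})\cong\Ext^\bullet(\cZ,\cO_{F_x}).\]
Since $F_x$ embeds in $\End(W)$, the derived restriction of $\cZ'$ to $F_x$ is a vector bundle in degree $0$. The fibers $F_x$ cover $X_+$, so $\cZ'$ is a vector bundle. Its summand $\bF^{-1}(\sigma^*\cZ_i^*)$ agrees with $\cZ_i$ on $U$, and hence on $X_+$.
\end{proof}

\subsection{Identification of the summands}

\begin{theorem}\label{th:bal}
Let $\cZ$ be any balanced tilting generator on $X_+$. After tensoring $\cZ$ with a power of $\cL$, its summands $\cZ_1,\dots,\cZ_N$ are, up to shifts, the complexes $(L_{\nu,\lambda}\otimes\cO_{X_+},\partial+y)$, with each rigged partition $(\nu,\lambda)$ occurring exactly once.
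\end{theorem}

\begin{proof}
Normalize $\cZ$ as in Proposition~\ref{prop:flop}. Fix $i$, and let $L=\kappa^{-1}\Phi_+^{-1}(\cZ_i)$. By Theorem~\ref{th:win} and Lemma~\ref{lem:koszul}, the endomorphisms of $L$ of bidegree $(r,s)$ are the elements of $\Ext^{r+s}(\cZ_i,\cZ_i)$ of degree $-s$. These vanish unless $r+s=0$, in which case their degree is $r$. So by (B3),
\begin{equation}\label{eq:scalar}
\text{every endomorphism of $L$ of bidegree $(r,s)$ with $r\le0$ is a scalar.}
\end{equation}
In particular, the invariant polynomials on $\fg$ of positive degree act on $L$ by zero. So $L$ is supported on the nilpotent cone.

By \eqref{eq:dual} and Proposition~\ref{prop:flop}, we have up to shifts
\[\Phi_+(\bD\kappa L)\cong\sigma^*(\bF\cZ_i)^*\cong\cZ_i.\]
Since $\bD$ preserves $\Win$, it follows that $\bD L\cong L$ up to shifts.

Let $u\le v$ be the lowest and highest degrees in which $L$ has perverse cohomology. Choose a simple quotient $Q$ of ${}^pH^v(L)$. The duality $\bD$ exchanges the two extreme cohomology objects, and it fixes $Q$ by Lemma~\ref{lem:simple}(2), all up to shifts. So $Q$ embeds in a grading shift of ${}^pH^u(L)$. Omitting that grading shift from the notation, we get a composite
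\[L\longrightarrow{}^pH^v(L)[-v]\longrightarrow Q[-v]\longrightarrow{}^pH^u(L)[-v]\longrightarrow L[u-v].\]
It is nonzero on ${}^pH^v$, and its first degree is $u-v\le0$. By \eqref{eq:scalar} it is a nonzero scalar. Therefore $L$ is a summand of $Q[-v]$, and so $L\cong Q[-v]$.

By parts (1) and (3) of Lemma~\ref{lem:simple}, $L$ is a shift of $L_{\nu,\lambda}$ for a rigged partition $(\nu,\lambda)$. Distinct summands $\cZ_i$ give distinct rigged partitions. There are $\binom nk$ summands by \eqref{eq:K0}, and $\binom nk$ rigged partitions by Lemma~\ref{lem:count}. So every rigged partition occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:bal}, Theorem~\ref{th:bal} applies to Kaledin's generators. Restrict to the divisor $t=0$. The terms of our complexes are vector bundles, so this restriction can be computed term by term. It gives the complexes in \eqref{eq:Z}. Hence each of them has a single cohomology sheaf, of the form $\cZ_i|_{T^*\Gr}$. Its endomorphism ring is $\End(\cZ_i)/(t)$, which has no nontrivial idempotents by (B3). The bundles are pairwise non-isomorphic by \eqref{eq:K0}.
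\end{proof}

\subsection{The zero and minimal orbits}

For $\nu=(1^k)$, the module $L_{\nu,\lambda}$ is $\bS^\lambda V$, supported at the origin, and $Y$ acts on it by zero. So $\cZ_{\nu,\lambda}=\bS^\lambda\cT$. When $k=1$, this gives Beilinson's bundles $\cO,\cL^{-1},\dots,\cL^{1-n}$.

Now let $k\ge2$ and $\nu=(2,1^{k-2})$. A rigging consists of a dominant weight $\alpha=\lambda^{(1)}$ of $\GL_{k-2}$ with entries in $[k-2,n-k+1]$, and an integer $j=\lambda^{(2)}$ in $[k-2,n-k]$. We write $|\gamma|$ for the sum of the entries of a weight $\gamma$.

\begin{proposition}\label{prop:min}
The bundle $\cZ_{\nu,(\alpha,j)}$ is a $\GL(W)$-equivariant iterated extension of the bundles
\[\bS^\gamma\cT\otimes\Lambda^{|\gamma|-|\alpha|-j}\,\cT^\perp,\]
with one factor for each pair $(\beta,u)$ such that
\begin{enumerate}
\item $\beta$ is a dominant weight of $\GL_{k-2}$ with $\alpha_i-\beta_i\in\{0,1\}$ for all $i$;
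\item $u\in\Z$, and the $k$ integers $u$, $u-1$ and $\beta_i+k-1-i$ for $1\le i\le k-2$ are distinct.
\end{enumerate}
Here $\gamma^\sharp$ is the decreasing rearrangement of the integers in (2), and exterior powers outside the range $[0,n-k]$ are zero.
\end{proposition}

\begin{proof}
Our construction is equivariant for $\GL(W)\times\mathbb G_m$. A bundle on $T^*\Gr$ with this equivariance is filtered by the pullbacks of the $\mathbb G_m$-weight components of its restriction to the zero section. So it suffices to compute the fiber at a point $y=(a,0)$ as a representation of $\GL(V)\times\GL(W/V)$, where we identify $V$ with $a(V)$. By Theorem~\ref{th:main}, it suffices to compute the Euler characteristic of $(L_{\nu,\lambda},\partial+a)$, up to an overall sign.

The orbit $\bO_\nu$ is the bundle of isomorphisms $V/K\to I$ over the variety of flags $I\subset K\subset V$, with $I$ a line and $K$ a hyperplane. Therefore
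\[R\Gamma(\bO_\nu,\cS_{\nu,\lambda})=\bigoplus_{u,v\in\Z}\Lambda^{u+v-j-k+1}W^*\otimes R\Gamma\big((V/K)^{u-k+1}\otimes\bS^\alpha(K/I)\otimes I^v\big).\]
The $\sharp$-shifted weight of the last bundle has first entry $u$ and last entry $v$. By Bott's theorem, its cohomology lies in degree at most $k-2$ if $u>v$, vanishes if $u=v$, and lies in degree at least $k-1$ if $u<v$. The boundary of $\bO_\nu$ is the origin, which has codimension $2(k-1)$. So by \eqref{eq:Deligne}, the cohomology of $L_{\nu,\lambda}$ is the sum of the terms with $u>v$.

The index $u$ comes from a grading on $L_{\nu,\lambda}$ which is preserved by $\partial$ and $a$; it is a combination of the internal grading and the central character of $\GL(W)$. Fix $u$, and put $i_0=2u-j-k$. The terms with $v<u$ involve $\Lambda^iW^*$ for $i\le i_0$, and $\Lambda^iW^*$ contributes with sign $(-1)^i$. In $K$-theory,
\[\sum_{i\le i_0}(-1)^i\,\Lambda^iW^*\otimes I^{\,u-1+i-i_0}=(-1)^{i_0}\,I^{\,u-1}\otimes\Lambda^{i_0}(W/I)^*.\]
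Now expand $(W/I)^*=(W/V)^*+(V/K)^*+(K/I)^*$. The terms involving $(V/K)^*$ have no cohomology, since their shifted weights have first and last entries both equal to $u-1$. What remains is
\[(-1)^{j+k}\sum_r\Lambda^{i_0-r}(W/V)^*\otimes\chi\big((V/K)^{u-k+1}\otimes\bS^\alpha(K/I)\otimes\Lambda^r(K/I)^*\otimes I^{\,u-1}\big).\]
By Pieri's rule, the two middle factors give the sum of the $\bS^\beta(K/I)$ with $\beta$ as in (1) and $|\beta|=|\alpha|-r$. Such a term has cohomology exactly when (2) holds. In that case the cohomology is $\bS^\gamma V$, in degree $k-2$. So all terms have the same sign. Finally, $|\gamma|=2u-k+|\alpha|-r$, which gives $i_0-r=|\gamma|-|\alpha|-j$.
\end{proof}

\subsection{Summary}

For $k=2$, the results above describe every summand:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\nu$ & Rigging & Vector bundle & Rank\\
\hline
$(1,1)$ & $n-2\ge\lambda_1\ge\lambda_2\ge1$ & $\bS^\lambda\cT$ & $\lambda_1-\lambda_2+1$\\
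$(2)$ & $n-2\ge j\ge0$ & extension of the $\cL^{-r}\otimes\Lambda^{2r-j}\cT^\perp$, $r\in\Z$ & $2^{n-3}$\\
\hline
\end{tabular}
\end{center}
When $n=4$, the first row gives $\cL^{-1}$, $\cT\otimes\cL^{-1}$ and $\cL^{-2}$. The second gives $\cH$, $\cT^\perp\otimes\cL^{-1}$ and $\cH\otimes\cL^{-1}$; the equivariant extension is unique, as we check in the proof of Theorem~\ref{th:Tseu}. This is \eqref{eq:SW} tensored with $\cL^{-1}$.

The first case with $k>2$ is $T^*\Gr(3,6)$, which has twenty summands. The zero orbit gives the four bundles $\Lambda^i\cT\otimes\cL^{-2}$, and the regular orbit gives four more. The minimal orbit gives twelve, whose ranks by Proposition~\ref{prop:min} are:
\begin{center}
\begin{tabular}{|c|cccc|}
\hline
 & $\alpha=1$ & $\alpha=2$ & $\alpha=3$ & $\alpha=4$\\
\hline
$j=1$ & 6 & 2 & 6 & 18\\
$j=2$ & 11 & 3 & 3 & 11\\
$j=3$ & 18 & 6 & 2 & 6\\
\hline
\end{tabular}
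\end{center}
The two entries of rank $3$ are $\Lambda^2\cT^\perp\otimes\cL^{-2}$ and $\cT^\perp\otimes\cL^{-2}$. Their presence is what the symmetry of $\Gr(3,6)$ exchanging $\cT$ and $\cT^\perp$ requires.

\section{Comparison to other constructions}

\subsection{Comparison to Tseu}

Let $k=2$. The tilting bundle of \cite[Th.~1.2]{Ts1} is the sum of two families. The first consists of the $\bS^\lambda\cT$ with $n-4\ge\lambda_1\ge\lambda_2\ge-1$. The second consists of indecomposable $\GL(W)$-equivariant bundles $\cE_s$ for $-1\le s\le n-3$, where $\cE_s$ is an iterated extension of the bundles $\cL^{-s-i}\otimes\Lambda^{n-3-s-2i}(W/\cT)$, $i\in\Z$.

\begin{theorem}\label{th:Tseu}
For every $n\ge4$, Tseu's bundle tensored with $\cL^{-2}$ is isomorphic to $\bigoplus\cZ_{\nu,\lambda}$. Hence \cite[Conj.~4.1]{SW} holds.
\end{theorem}

\begin{proof}
The first family matches $\nu=(1,1)$. Fix $j=s+1$, and put $\cV_r=\cL^{-r}\otimes\Lambda^{2r-j}\cT^\perp$. We have $\Lambda^i(W/\cT)\cong\Lambda^{n-2-i}\cT^\perp\otimes\cL\otimes\det W$. So $\cE_s\otimes\cL^{-2}\otimes\det W^*$ and $\cZ_{(2),j}$ are both indecomposable equivariant iterated extensions of the nonzero $\cV_r$, each occurring once. We show that there is only one such bundle. All $\Ext$ groups below are $\GL(W)$-equivariant.

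By Bott's theorem, the only irreducible homogeneous bundle on $\Gr$ with a nonzero invariant class in $H^1$ is $\Omega^1=\cT\otimes\cT^\perp$, and that class is unique up to scalar. So $\dim\Ext^1(\cV_r,\cV_{r'})$ is the multiplicity of $\cV_{r'}$ in
\[\cV_r\otimes\Omega^1\otimes\Sym^\bullet\Omega^1=\bigoplus_\mu\cV_r\otimes\cT\otimes\bS^\mu\cT\otimes\cT^\perp\otimes\bS^\mu\cT^\perp.\]
The factors involving $\cT$ force $\mu=(r'-r,r'-r-1)$. The factors involving $\cT^\perp$ force $\mu$ to be a single column. Hence $\Ext^1(\cV_r,\cV_{r'})$ is one-dimensional if $r'=r+1$ and zero otherwise; compare \cite[\S3.1]{Ts1}.

We can therefore reorder any such iterated extension so that it has subbundles $\cF_r$ with $\cF_r/\cF_{r+1}=\cV_r$. The group $\Ext^1(\cV_r,\cF_{r+1})$ embeds in $\Ext^1(\cV_r,\cV_{r+1})=\C$. If the class of $\cF_r$ in this group were zero, then $\cF_{r+1}$ would split off the whole bundle, because $\Ext^1(\cV_{r'},\cF_{r+1})=0$ for $r'<r$. So in an indecomposable bundle all these classes are nonzero. By descending induction on $r$, each $\cF_r$ is then determined up to isomorphism.
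\end{proof}

\subsection{Comparison to Toda--Uehara}

Let $k=2$ and $n=4$. The construction of \cite{TU}, as recalled in \cite[\S4.2]{SW}, starts with $\mathcal P_0=\cO$. For $i=1,2,3$ it sets $\mathcal P_i=\mathcal P_{i-1}\oplus\mathcal N_i$, where $\mathcal N_i$ is an extension of a sum of copies of $\mathcal P_{i-1}$ by $\cL^{-i}$. A final step adds a further summand to $\mathcal P_3$. Since $\Ext^1(\cO,\cL^{-1})=0$, both $\cO$ and $\cL^{-1}$ are summands of the result.

\begin{proposition}\label{prop:TU}
No Toda--Uehara generator on $T^*\Gr(2,4)$ is equiconstituted with a twist of \eqref{eq:SW}, or of its dual, by a line bundle. Hence \cite[Conj.~1.3]{SW} is false.
\end{proposition}

\begin{proof}
By (B1), we need not consider the dual. The only indecomposable summands of \eqref{eq:SW} of rank one are $\cO$ and $\cL^{-1}$, so the twist would have to be trivial.

Now restrict to the zero section, where the Krull--Schmidt theorem holds and all extensions between line bundles split. The restriction of \eqref{eq:SW} is a sum of copies of $\cL$, $\cO$, $\cL^{-1}$, $\cL^{-2}$, $\cT$ and $\cT^\perp$. The restriction of $\mathcal N_3$ is a sum of line bundles, one of which is $\cL^{-3}$. So the two generators are not equiconstituted.
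\end{proof}

The evidence offered for this conjecture in \cite[Prop.~4.3]{SW} treats $\cH\otimes\cL^{-1}$ as a summand of \eqref{eq:SW}. The twist of $\cH$ which occurs there is $\cH\otimes\cL$.

\end{document}
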